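# White noise equivalence for Gaussian random fields and locally stationary time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary Gaussian time series is known to be asymptotically equivalent, in Le Cam's sense, to its log spectral density observed in Gaussian white noise once the smoothness exceeds $1/2$. This paper determines the corresponding thresholds for two models whose spectral density has several arguments. For a stationary Gaussian field observed on a cube in $\mathbb Z^d$, equivalence over Sobolev balls of order $s$ holds if and only if $s>\max(d/2,d^2/4)$. The term $d^2/4$ is due to information lost at the boundary of the cube. For a locally stationary Gaussian time series, equivalence holds if and only if $s>1$. Both results come from one construction. The data are embedded in a Brownian bridge, the time axis of the bridge is divided into bins, and each bin is converted into white noise by a variance stabilizing transformation chosen to match the mean.

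## 1. Introduction

Many nonparametric problems can be reduced to the observation of a signal in Gaussian white noise. For regression and density estimation this was proved, in the strong sense of Le Cam's distance, by Brown and Low (1996) and Nussbaum (1996). Golubev, Nussbaum and Zhou (2010) showed that $n$ observations of a stationary Gaussian time series with spectral density $f$ are asymptotically equivalent to
$$dY(x)=\log f(x)\,dx+(2/n)^{1/2}\,dW(x), \tag{1}$$
provided that $f$ has smoothness above $1/2$. Their proof compares the series with a periodic one, which the Fourier transform turns into independent variables. No such comparison is available when the spectrum changes with time. For a field in $d$ dimensions it is disturbed by a boundary containing of order $n^{1-1/d}$ sites.

We ask how much smoothness is needed for (1) in these two situations, and we give the exact answer for Sobolev balls. The threshold for a stationary field on a cube is $\max(d/2,d^2/4)$, that is, $1$, $9/4$ and $4$ in dimensions $2$, $3$ and $4$. Thus the value $d/2$ familiar from regression is wrong for every $d\ge3$. The threshold for a locally stationary series is $1$. In all cases equivalence fails at the threshold itself.

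We follow Brown, Cai and Zhou (2010) in seeking a transformation to Gaussian data with constant variance. They reduce regression in an exponential family to homoscedastic Gaussian regression by binning the data and applying a variance stabilizing transformation (VST). Many transformations stabilize the variance, and they use the remaining freedom to make the *mean* of the transformed data accurate. Their observations are independent, and their aim is to attain optimal rates of estimation. Here we treat a single dependent Gaussian vector and the whole statistical experiment.

We first join the data vector to the origin by a Brownian bridge. The increments of this path form a regression with nearly standard normal errors and a random design. Any rotation of the increments keeps their variance stable, and we choose one that brings their mean close to a deterministic target. The time axis is cut into finitely many bins, which are converted from the last to the first. Each converted bin is independent of the remaining path and supplies a pilot estimator for the next one. The argument uses only two simple properties of the covariance matrices, and so it gives a theorem for a general class of Toeplitz models.

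The closest earlier results are the following. Golubev, Nussbaum and Zhou (2010) treat $d=1$, with a Besov condition added to the Sobolev condition. Butucea, Meister and Rohde (2024) proved white noise equivalence for locally stationary Gaussian series, a class of processes developed by Dahlhaus (1997). They approximate the covariance matrix in a space whose dimension is a small power of $n$ and apply a central limit theorem in total variation, which requires smoothness well above $1$. We know of no white noise equivalence theorem for stationary fields with $d\ge2$. The edge effect studied by Guyon (1982) and Dahlhaus and Künsch (1987) is a bias of the periodogram, which can be corrected. The effect found here is a loss of information, which cannot.

Several tools are borrowed. The drift representation of the bridge is the Gaussian case of Föllmer (1985), and embeddings of this kind were used for central limit theorems by Eldan, Mikulincer and Zhai (2020). Reiß (2008) used a triangular isometry to reach smoothness $d/2$ in regression with random design. Localization by an independent pilot follows Nussbaum (1996) and Grama and Nussbaum (1998). Our first pilot is obtained by adding noise to an estimator, in the spirit of Butucea, Meister and Rohde (2024). The trace estimate belongs to the Szegő theory for compressed operators [Laptev and Safarov (1996)], and positive quantizations go back to Berezin (1972). One lower bound uses a decision problem of the type in Brown and Zhang (1998) and Ray and Schmidt-Hieber (2018).

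Section 2 introduces the mean-matching transformation. Section 3 describes the models and the conversion procedure and bounds the error made in one bin. The equivalence theorems are stated and discussed in Section 4. All proofs are in Section 5.

## 2. Mean-matching variance stabilization for a Gaussian vector

Let $\Sigma$ be a positive definite $n\times n$ matrix. For $0\le t\le1$ put
$$\Sigma_t=(1-t)I+t\Sigma,\qquad \Theta_t=(\Sigma-I)\Sigma_t^{-1}.$$
The first lemma moves the unknown matrix from the variance into the mean.

**Lemma 1.** *Let $0<b\le1$ and $X\sim N(0,\Sigma_b)$. Put $B_t=tX/\sqrt b+B_t^\circ$, where $B^\circ$ is an independent standard $n$-dimensional Brownian bridge on $[0,b]$. Then $B_t\sim N(0,t\Sigma_t)$. Given the path up to time $t$, for $0<\tau\le b-t$,*
$$B_{t+\tau}-B_t\sim N\big(\tau\Theta_tB_t,\ \tau(I+\tau\Theta_t)\big).$$

The path and $X$ are statistically equivalent, since each can be produced from the other without knowing $\Sigma$. If $\Sigma=xI$, the increments over a bin $[a,b]$ carry Fisher information $n\int_a^bt(1-t+tx)^{-3}dt$ about $x$. Accordingly, the VST of this bin is the increasing function $G_{a,b}$ given by $G_{a,b}(1)=0$ and
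$$G_{a,b}'(x)^2=2\int_a^b\frac{t\,dt}{(1-t+tx)^3}=\frac{b^2}{(1-b+bx)^2}-\frac{a^2}{(1-a+ax)^2}. \tag{2}$$
In particular $G_{0,1}=\log$. The function $G_{a,b}'(x)^2/(b^2-a^2)$ is an average of the functions $(1-t+tx)^{-3}$. Hence, on a compact subset of $(0,\infty)$, the function $G_{a,b}/\sqrt{b^2-a^2}$ has derivative bounded away from zero and has bounded derivatives of every order, uniformly in $a<b$.

After linearization, an increment has mean proportional to $Lv$, where $v$ is the parameter and $L$ is a known random design. We want to rotate $Lv$ onto $v$.

**Lemma 2.** *Let $V$ be a finite-dimensional Euclidean space. Let $L:V\to\mathbb R^n$ and $E:V\to V$ be linear maps with $L^*L=I+E+E^*$. There is an orthogonal map $O$ of $\mathbb R^n\oplus V$, depending measurably on $(L,E)$, such that*
$$|O(Lv,0)-(0,v)|\le2|Ev|\qquad\text{for all }v\in V.$$

Every choice of $E$ leaves standard normal noise unchanged, so $E$ can be selected for the sake of the mean alone. We shall take it block triangular with respect to frequency. A component of $v$ is then affected only by errors in the design at its own and lower frequencies.

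## 3. Spectral models and their conversion to white noise

Let $\mathbb T=\mathbb R/\mathbb Z$. Fix a group of coordinate sign changes of $\mathbb T^D$ that contains $x\mapsto-x$, and let $\mathcal H$ be the space of real invariant functions in $L^2(\mathbb T^D)$. For $M>1$ the parameter space is
$$\mathcal F=\mathcal F_s(M)=\Big\{f\in\mathcal H:\ \sum_{h\in\mathbb Z^D}(1+|h|^2)^s|\hat f_h|^2\le M^2,\quad M^{-1}\le f\le M\Big\}.$$
Its local subsets are $\mathcal F(f_0,\varepsilon)=\{f\in\mathcal F:\|f-f_0\|_4\le\varepsilon\}$. We consider two models, in each of which $X\sim N(0,\Sigma(f))$ is observed.

- *Stationary field.* Here $D=d$, $n=m^d$, $f(-\omega)=f(\omega)$, and
$$\Sigma(f)_{kl}=\int_{\mathbb T^d}f(\omega)e^{2\pi i(l-k)\cdot\omega}d\omega,\qquad k,l\in\{1,\dots,m\}^d. \tag{3}$$

- *Locally stationary series.* Here $D=2$ and $f(u,\omega)$ is even in each variable. Rescaled time $u$ runs over $[0,1/2]$, and
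$$\Sigma(f)_{kl}=\int_{\mathbb T}f(u_{kl},\omega)e^{2\pi i(l-k)\omega}d\omega,\qquad u_{kl}=\frac{k+l-1}{4n},\quad 1\le k,l\le n. \tag{4}$$
Only continuous $f$ with $\Sigma(f)$ positive definite are admitted. By Lemma 3 below, this is no restriction when $s>1$ and $n$ is large.

The deficiency of an experiment $(\mathbb P_f)$ with respect to $(\mathbb Q_f)$ is the infimum over Markov kernels $K$ of $\sup_f\mathrm{TV}(K\mathbb P_f,\mathbb Q_f)$. Le Cam's distance $\Delta$ is the larger of the two deficiencies. We write $\otimes$ for independent observation of two experiments, and $\mathcal G[G]$ for the experiment
$$dY(x)=G(f(x))\,dx+(2/n)^{1/2}dW(x),\qquad x\in\mathbb T^D.$$
Thus (1) is $\mathcal G[\log]$. A *linear Gaussian shift with information form* $\mathcal I$ is an observation of $Ag$ in standard white noise, where $A$ is linear and $\|Ag\|^2=\mathcal I(g)$. Two such shifts with the same form are equivalent.

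The two models share the following structure. Put $m=n^{1/D}$. Let $U:\mathbb C^n\to L^2(\mathbb T^D)$ be a linear isometry, and let $T(g)=U^*gU$, where $g$ acts by multiplication. We say that $g$ has degree at most $\ell$ if $\hat g_h=0$ for $|h|_\infty>\ell$. With $\|\cdot\|_F$ the Frobenius norm, the two conditions are:

**(C1)** For bounded $g\in\mathcal H$, the matrix $T(g)$ is real and $\operatorname{tr}T(g)=n\int g$.

**(C2)** For $\ell\ge1$ and $g\in\mathcal H$ of degree at most $\ell$,
$$n\|g\|_2^2-\|T(g)\|_F^2\le C_0\,(\ell/m)\,n\|g\|_2^2 .$$

**Lemma 3.** *In each of the two models there is an isometry $U$ satisfying (C1) and (C2), with $C_0$ independent of $n$. In model (3), $\Sigma(f)=T(f)$. In model (4) with $s>1$, $\sup_{f\in\mathcal F}\|\Sigma(f)-T(f)\|_F\le Cn^{-c}$.*

Here and below $C$ and $c$ are positive constants depending only on $D,s,M,C_0$, and $n$ is sufficiently large.

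Put $f_t=1-t+tf$ and let $\mathcal E_t$ be the experiment of observing $N(0,T(f_t))$. Then $\mathcal E_1$ is the experiment of interest and $\mathcal E_0$ is uninformative. The conversion has four steps.

1. *Initial pilot:* adjoin a weak white noise observation of $f$, which can be simulated from the data.
2. *Binning:* choose $1=t_0>t_1>\dots>t_r=0$ so that successive bin lengths grow by a small power of $n$.
3. *VST:* for $i=1,\dots,r$, use the latest white noise observation as a pilot and replace $\mathcal E_{t_{i-1}}$ by $\mathcal E_{t_i}\otimes\mathcal G[G_{t_i,t_{i-1}}]$.
4. *Merging:* combine the $r$ white noise observations into $\mathcal G[\log]$.

### 3.1. The error in one bin

The next theorem controls step 3 and is the main technical result.

**Theorem 1.** *Assume (C1), (C2) and $s>D/2$. Let $f_0\in\mathcal F$, $\varepsilon>0$, $0\le a<b\le1$ and $N=(b-a)n$. On the parameter set $\mathcal F(f_0,\varepsilon)$,*
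$$\Delta\big(\mathcal E_b,\ \mathcal E_a\otimes\mathcal G[G_{a,b}]\big)^2\le C\Big\{n^{1-2s/D}+\varepsilon^{2-D/s}+N\varepsilon^4+N\varepsilon^{2-2/s}m^{-2}\Big\}\log^4n .$$

**Remark 1.** The four terms come, in order, from discarding frequencies above $m$, from the randomness of the design, from linearization, and from replacing traces of matrices by integrals. Only the last one leads to the exponent $D^2/4$.

## 4. Equivalence theorems

We begin with random fields.

**Theorem 2.** *Let $\mathcal S_n$ be the stationary field experiment (3) with parameter space $\mathcal F_s(M)$.*

*(i) If $s>\max(d/2,d^2/4)$, then $\Delta(\mathcal S_n,\mathcal G[\log])\le Cn^{-c}$.*

*(ii) If $0<s\le\max(d/2,d^2/4)$, then $\liminf\Delta(\mathcal S_n,\mathcal G[\log])>0$. For $d\ge3$ this remains true if the noise level in (1) is replaced by any other sequence of positive numbers.*

The result for time-varying spectra is as follows.

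**Theorem 3.** *Let $\mathcal T_n$ be the locally stationary experiment (4) with parameter space $\mathcal F_s(M)$.*

*(i) If $s>1$, then $\Delta(\mathcal T_n,\mathcal G[\log])\le Cn^{-c}$.*

*(ii) If $0<s\le1$, then $\liminf\Delta(\mathcal T_n,\mathcal G[\log])>0$.*

**Remark 2.** Even reflection maps $H^s([0,1/2]\times\mathbb T)$ boundedly into $H^s(\mathbb T^2)$ for $s<3/2$, and equivalence passes to subclasses. Theorem 3(i) therefore covers ordinary Sobolev balls of every order $s>1$, with no boundary condition in time. Part (i) of both theorems also covers Hölder balls of order above the threshold, since these lie in Sobolev balls of any smaller order.

### 4.1. General Toeplitz models

The positive parts of both theorems follow from a single statement.

**Theorem 4.** *Assume (C1) and (C2). If $s>\max(D/2,D^2/4)$, then $\Delta(\mathcal E_1,\mathcal G[\log])\le Cn^{-c}$ on $\mathcal F_s(M)$.*

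### 4.2. Discussion

The exponent $d^2/4$ has a simple explanation. A Sobolev ball contains functions with about $\ell^d$ Fourier coefficients of size $n^{-1/2}$, at lags of order $\ell=n^{1/(2s+d)}$. At such a lag, a fraction of order $\ell/m$ of the pairs of sites is missing from the cube. The same fraction of the information about each coefficient is lost. Taken over $\ell^d$ coefficients, this loss is detectable unless $\ell^{d/2}\cdot\ell/m\to0$, which is the condition $s>d^2/4$.

For $d/2<s\le d^2/4$ the field is still locally Gaussian, but with its exact Fisher information in place of Whittle's approximation. This follows from Proposition 1 below, and it is how the lower bound is proved.

We have not optimized the exponent $c$. The lower bounds are proved for Sobolev balls only.

## 5. Proofs

We first prove the three lemmas, and then a general form of Theorem 1. Theorem 1 itself follows from a trace estimate. The last two subsections contain the proofs of the global results.

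The following notation is used when $s>D/2$. Let $P_j$ be the Fourier projection onto degree at most $2^j$, and let $\mathcal H_j=P_j\mathcal H$. Fix $j_0$ such that $\|f-P_jf\|_\infty\le1/(2M)$ for all $f\in\mathcal F$ and $j\ge j_0$. Define $J$ by $m/4<2^J\le m/2$. With the convention $P_{j_0-1}=0$, put $g_{[j]}=(P_j-P_{j-1})g$ for $j\ge j_0$.

Normalized orbit sums of exponentials give an orthonormal basis of $\mathcal H_j$ with at most $C2^{jD}$ elements, each bounded by $C$. By the theorem of M. Riesz, the $P_j$ are uniformly bounded on $L^4(\mathbb T^D)$.

An eigenvalue of $T(g)$ with unit eigenvector $z$ equals $\int g|Uz|^2$. So the spectrum of $T(g)$ lies between $\inf g$ and $\sup g$. By Jensen's inequality and (C1), the Schatten norms satisfy
$$\|T(g)\|_{S_p}^p\le\operatorname{tr}T(|g|^p)=n\|g\|_p^p,\qquad p=2,4. \tag{5}$$

### 5.1. Proofs of the preparatory lemmas

**Proof of Lemma 1.** The process is Gaussian with $\operatorname{Cov}(B_{t'},B_t)=t'\Sigma_t$ for $t'\le t$. Since $I+\tau\Theta_t=\Sigma_{t+\tau}\Sigma_t^{-1}$, the vector $B_{t+\tau}-(I+\tau\Theta_t)B_t$ is uncorrelated with every $B_{t'}$, $t'\le t$. Its covariance is
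$$\Sigma_{t+\tau}\Sigma_t^{-1}\{(t+\tau)\Sigma_t-t\Sigma_{t+\tau}\}=\tau(I+\tau\Theta_t).\qquad\square$$

**Proof of Lemma 2.** The hypothesis says that $|Lv|^2+|Ev|^2=|v+Ev|^2$. Hence there is an orthogonal $O$ with $O(Lv,Ev)=(0,v+Ev)$ for all $v$. It can be constructed measurably by the Gram–Schmidt procedure. Then $O(Lv,0)-(0,v)=(0,Ev)-O(0,Ev)$. $\square$

**Proof of Lemma 3.** In model (3) take $Ue_k=e^{2\pi ik\cdot\omega}$. Then $T=\Sigma$, (C1) holds, and
$$\|T(g)\|_F^2=n\sum_hr_h|\hat g_h|^2,\qquad r_h=\prod_{i=1}^d(1-|h_i|/m)_+ . \tag{6}$$
This gives (C2) with $C_0=d$.

In model (4), write a function of degree at most $\ell$ as $g=\sum_hg_h(u)e^{2\pi ih\omega}$. Then $\Sigma(g)_{kl}=g_{k-l}(u_{kl})$. For fixed $h=k-l$, the points $\pm u_{kl}$ are $2(n-|h|)$ distinct points of an equispaced grid of size $2n$ in $\mathbb T$. By the discrete Parseval identity, the sum of $|g_h|^2$ over this grid is at most $(2n+2\ell+1)\|g_h\|_2^2$, and it equals $2n\|g_h\|_2^2$ if $\ell<n$. Each $g_h$ is even, and $\|g_h\|_\infty^2\le(2\ell+1)\|g_h\|_2^2$. Hence, for $g\in\mathcal H$ of degree at most $\ell$, where $\ell\ge1$,
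$$(n-3\ell^2)\|g\|_2^2\le\|\Sigma(g)\|_F^2\le(2n+2\ell+1)\|g\|_2^2. \tag{7}$$

Let $\nu=\lceil\sqrt n\rceil$, let $F_\nu(x)=\sum_{|p|<\nu}(1-|p|/\nu)e^{2\pi ipx}$ be the Fejér kernel, and put $\chi=F_\nu/\|F_\nu\|_2$. Define
$$Ue_k(u,\omega)=\chi(u-u_{kk})e^{2\pi ik\omega}.$$
This is an isometry, and $T(g)$ is real when $g$ is even in $\omega$. The points $\pm u_{kk}$ form a full grid of size $2n$, so $\sum_{k,\pm}\chi(u\pm u_{kk})^2=2n$. Since $g$ is even in $u$, (C1) follows.

A change of variables shows that $T(g)=\Sigma(\alpha g)$, where $\alpha$ multiplies the Fourier coefficient with index $(p,h)$ by
$$\alpha(p,h)=\int_{\mathbb T}e^{2\pi ipv}\chi\Big(v-\frac h{4n}\Big)\chi\Big(v+\frac h{4n}\Big)dv .$$
This number is real and even in each index. It is the inner product of two unit vectors, so $1-\alpha(p,h)$ is half their squared distance. From the Fourier coefficients of $\chi$ we have $\|\chi'\|_2\le2\pi\nu$ and $\|(e^{2\pi ip\,\cdot}-1)\chi\|_2\le C|p|/\nu$. Therefore
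$$0\le1-\alpha(p,h)\le C\min\{1,(p^2+h^2)/n\}.$$
Together with (7), this bounds the left side of (C2) by $C\min(\ell^2,n)\|g\|_2^2\le C\ell\sqrt n\|g\|_2^2$, as required. It also gives, for $s>1$,
$$\|\Sigma(f)-T(f)\|_F\le C\sum_j(n+2^j)^{1/2}\min(1,4^j/n)\,2^{-js}\le Cn^{-c}.\qquad\square$$

### 5.2. Local approximation by a linear Gaussian shift

Fix $f_0\in\mathcal F$. Put $f_{0,t}=1-t+tf_0$, $R_t=T(f_{0,t})^{-1}$ and $\delta=f-f_0$. Let $\langle\cdot,\cdot\rangle_t$ be inner products on $\mathcal H_J$, continuous in $t$ and not depending on $f$, with $\langle g,g\rangle_t\ge c\|g\|_2^2$. Define the symmetric form
$$\beta_t(g,g')=n^{-1}\operatorname{tr}\{R_t^2T(g)R_tT(g')\}-\langle g,g'\rangle_t$$
and the number
$$\gamma=\sup_t\ \sup_{f\in\mathcal F(f_0,\varepsilon)}\ \sum_{j=j_0}^J\ \sup_{g'\in\mathcal H_j,\ \|g'\|_2\le1}|\beta_t(\delta_{[j]},g')| .$$

**Proposition 1.** *Assume (C1) and $s>D/2$. Let $\mathcal L$ be the linear Gaussian shift with parameter $P_J\delta$ and information form $n\int_a^bt\langle g,g\rangle_t\,dt$. On $\mathcal F(f_0,\varepsilon)$, with $N=(b-a)n$,*
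$$\Delta(\mathcal E_b,\mathcal E_a\otimes\mathcal L)^2\le C\big\{n^{1-2s/D}+(\varepsilon^{2-D/s}+N\varepsilon^4)\log^2n+N\gamma^2\big\}.$$

**Proof.** Let $B$ be the path of Lemma 1 with $\Sigma=T(f)$, and write $\Theta_t(f)$ for its drift matrix. Fix $t>0$ and put $R=R_t$ and $\xi=B_t/\sqrt t\sim N(0,T(f_t))$. The matrices $T(f_t)$ and $T(f_{0,t})$ and their inverses have operator norm at most $M$.

*Linearization.* Since $\Theta_t(f)=t^{-1}\{I-T(f_t)^{-1}\}$, two uses of the resolvent identity give
$$\mu_t:=\{\Theta_t(f)-\Theta_t(f_0)\}B_t=\sqrt t\,\big\{RT(\delta)R-tRT(\delta)RT(\delta)T(f_t)^{-1}\big\}\xi .$$
Define $L:\mathcal H_J\to\mathbb R^n$ by $Lg=n^{-1/2}RT(g)R\xi$. By (5) and Hölder's inequality for Schatten norms,
$$\mathbb E|\mu_t-\sqrt{tn}\,LP_J\delta|^2\le Cn\big(\|\delta-P_J\delta\|_2^2+\|\delta\|_4^4\big)\le C(n^{1-2s/D}+n\varepsilon^4). \tag{8}$$

*Matching the mean.* Let $V$ be $\mathcal H_J$ with the inner product $\langle\cdot,\cdot\rangle_t$. Put $\Gamma(g,g')=Lg\cdot Lg'-\langle g,g'\rangle_t$, and define $E:V\to V$ by
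$$\langle Eg,g'\rangle_t=\sum_{j=j_0}^J\Gamma\big(g_{[j]},\ P_{j-1}g'+\tfrac12g'_{[j]}\big).$$
Then $L^*L=I+E+E^*$. Both $L$ and $E$ are functions of $(t,B_t,f_0)$ alone. Moreover,
$$|EP_J\delta|\le C\sum_{j=j_0}^J\ \sup_{g'\in\mathcal H_j,\ \|g'\|_2\le1}|\Gamma(\delta_{[j]},g')|. \tag{9}$$

We treat the expectation and the fluctuation of $\Gamma$ separately. Since $T(f_t)=R^{-1}+tT(\delta)$,
$$\mathbb E\Gamma(g,g')=\beta_t(g,g')+tn^{-1}\operatorname{tr}\{RT(g)R^2T(g')RT(\delta)\}.$$
By (5), the last term is at most $C\|g\|_4\|g'\|_2\|\delta\|_4$ in absolute value. For $g=\delta_{[j]}$ this is at most $C\varepsilon^2\|g'\|_2$.

Next, $Lg\cdot Lg'$ is a Gaussian quadratic form in $\xi$, so
$$\operatorname{Var}\Gamma(g,g')\le Cn^{-2}\|T(g)\|_F^2\|T(g')\|_{\rm op}^2\le Cn^{-1}\|g\|_2^2\|g'\|_\infty^2 .$$
Sum this over the bounded orthonormal basis of $\mathcal H_j$, and use $\|\delta_{[j]}\|_2\le C\min(\varepsilon,2^{-js})$. The result is
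$$\mathbb E\sup_{g'\in\mathcal H_j,\ \|g'\|_2\le1}|(\Gamma-\mathbb E\Gamma)(\delta_{[j]},g')|^2\le Cn^{-1}2^{jD}\|\delta_{[j]}\|_2^2\le Cn^{-1}\varepsilon^{2-D/s}.$$

Let $O_t$ be the map given by Lemma 2, and set $O_0=I$. The sum in (9) has at most $C\log n$ terms. Combining (8), (9) and Minkowski's inequality, we obtain
$$\mathbb E\big|O_t(\mu_t,0)-(0,\sqrt{tn}\,P_J\delta)\big|^2\le A:=C\big\{n^{1-2s/D}+(\varepsilon^{2-D/s}+n\varepsilon^4)\log^2n+n\gamma^2\big\}. \tag{10}$$
At $t=0$ the left side is zero.

*The transformation.* Divide $[a,b]$ into equal steps of length $\tau$. The values of $B$ on this grid form an experiment equivalent to $\mathcal E_b$. For each grid point $t<b$, draw an independent standard normal vector $Z_t'$ in $(\mathcal H_J,\langle\cdot,\cdot\rangle_t)$, and put
$$Z_t=O_t\Big(\tau^{-1/2}\{B_{t+\tau}-B_t-\tau\Theta_t(f_0)B_t\},\ Z_t'\Big).$$
The passage to $(B_a,(Z_t))$ does not involve $f$. It is invertible, because $B_t$ determines $O_t$, and then $Z_t$ determines $B_{t+\tau}$ and $Z_t'$. So $(B_a,(Z_t))$ is also equivalent to $\mathcal E_b$.

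By Lemma 1, given the past, $Z_t$ is normal with mean $\sqrt\tau\,O_t(\mu_t,0)$. Its covariance differs from the identity by a matrix of rank at most $n$ and norm at most $C\tau$. Compare this with the experiment in which $B_a$ keeps its law and the $Z_t$ are independent of $B_a$ and of each other, with laws
$$N\big((0,\sqrt{\tau tn}\,P_J\delta),\ I\big).$$
By the chain rule and (10), the Kullback–Leibler divergence of the first law from the second is at most $(b-a)A/2+Cn\tau$ for small $\tau$. Pinsker's inequality turns this into a bound on the squared total variation distance.

The second experiment is the product of $\mathcal E_a$ and a linear Gaussian shift with information form $n\sum_t\tau t\langle g,g\rangle_t$. Now let $\tau\to0$ with $n$ fixed. These forms converge to that of $\mathcal L$. The parameter $P_J\delta$ ranges over a bounded subset of a finite-dimensional space, so the shifts converge to $\mathcal L$ in Le Cam's distance. $\square$

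### 5.3. A trace estimate and the proof of Theorem 1

Put $\rho(\ell)=\min(1,\ell/m)$, $\Pi=UU^*$ and $H(g)=(I-\Pi)gU$. For bounded $g,g'\in\mathcal H$,
$$T(g)T(g')=T(gg')-H(g)^*H(g'),\qquad \|H(g)\|_F^2=n\|g\|_2^2-\|T(g)\|_F^2 . \tag{11}$$
By (C2), $\|H(g)\|_F^2\le Cn\rho(\ell)\|g\|_2^2$ when $g$ has degree at most $\ell$. The point of the next lemma is that the error in a trace is of order $\rho$ rather than $\sqrt\rho$.

**Lemma 4.** *Let $g,g',v_1,\dots,v_p\in\mathcal H$ have degree at most $\ell$. Let $S$ be the product of $T(g),T(g'),T(v_1),\dots,T(v_p)$ in any order. Then*
$$\Big|n^{-1}\operatorname{tr}S-\int gg'\prod_iv_i\Big|\le C(p+1)^3\rho(\ell)\|g\|_2\|g'\|_2\prod_i\|v_i\|_\infty .$$
*The bound remains valid if at most four factors $T(w)^{-1}$ are inserted in $S$ and the corresponding factors $1/w$ in the integral. Here each $w\in\mathcal H$ has degree at most $\ell$ and takes values in $[1/(2M),2M]$.*

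**Proof.** Normalize all the norms on the right to be one. Call a product of distinct factors $v_i$ *light*. Call $g$ or $g'$ multiplied by such a product, possibly empty, *heavy*. Every heavy function $y$ satisfies
$$\|H(y)\|_F\le\eta:=\{C(p+1)n\rho(\ell)\}^{1/2}.$$

Let $y$ be heavy and $z_1,\dots,z_q$ light, with no factor $v_i$ used twice. We claim that
$$\|H(z_q)T(z_{q-1})\cdots T(z_1)T(y)\|_F\le(q+1)\eta. \tag{12}$$
This operator equals $(I-\Pi)z_q\Pi z_{q-1}\cdots z_1\Pi yU$. Delete the $q$ inner projections one at a time, from right to left. Each deletion changes the operator by a contraction applied to $H(y')$ for a heavy $y'$. What remains at the end is $H(z_q\cdots z_1y)$. This proves (12).

Now regard $\operatorname{tr}S$ as a cyclic product with two heavy factors. As long as a light factor remains, some heavy factor $T(y)$ is immediately followed by a light factor $T(z)$. Replace this pair by $T(yz)$. By (11), the trace changes by the trace of
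$$H(y)^*\ \cdot\ H(z)\,(\text{light factors})\,T(y')\ \cdot\ (\text{light factors}),$$
where $y'$ is the other heavy function. By (12), this change is at most $(p+1)\eta^2$ in absolute value. After $p$ replacements we are left with $\operatorname{tr}T(y)T(y')$, which differs from $n\int yy'$ by at most $\eta^2$. The first assertion follows.

For the second, expand
$$T(w)^{-1}=(2M)^{-1}\sum_{k\ge0}T\big(1-w/(2M)\big)^k,$$
and expand $1/w$ in the same way. Since $\|1-w/(2M)\|_\infty\le1-1/(4M^2)$, the bounds from the first assertion can be summed term by term. $\square$

**Proof of Theorem 1.** Apply Proposition 1 with $\langle g,g'\rangle_t=\int gg'f_{0,t}^{-3}$. To bound $\gamma$, let $g=\delta_{[j]}$ and let $g'\in\mathcal H_j$ have $\|g'\|_2\le1$. Put
$$e(w)=n^{-1}\operatorname{tr}\{T(w)^{-2}T(g)T(w)^{-1}T(g')\}-\int gg'w^{-3},\qquad w_i=P_if_{0,t}.$$
The $w_i$ take values in $[1/(2M),2M]$ and converge uniformly to $f_{0,t}$. Hence
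$$\beta_t(g,g')=e(w_j)+\sum_{i>j}\{e(w_i)-e(w_{i-1})\}.$$

Lemma 4 gives $|e(w_j)|\le C\rho(2^j)\|g\|_2$. In each difference, change the three inverses one at a time, using
$$T(w_i)^{-1}-T(w_{i-1})^{-1}=-T(w_i)^{-1}T(w_i-w_{i-1})T(w_{i-1})^{-1}$$
and its scalar counterpart. Then apply Lemma 4 with $w_i-w_{i-1}$ and $g'$ measured in $L^2$, and with $g$ measured in $L^\infty$. This yields
$$|e(w_i)-e(w_{i-1})|\le C\rho(2^i)2^{-is}\|g\|_\infty .$$

The sequence $\rho(2^i)2^{-is}$ is geometric while $2^i\le m$, and it decreases geometrically afterwards. Its sum over $i>j$ is therefore at most $C\{\rho(2^j)2^{-js}+m^{-s}\}\log n$. Also $\|g\|_\infty\le C2^{jD/2}\|g\|_2\le C$. As $s>D/2$, it follows that
$$|\beta_t(g,g')|\le C\{\rho(2^j)\|g\|_2+m^{-s}\}\log n\le C\{\varepsilon^{1-1/s}m^{-1}+m^{-s}\}\log n .$$
The last step uses $\|g\|_2\le\varepsilon$ when $2^j\le\varepsilon^{-1/s}$. When $\varepsilon^{-1/s}<2^j\le m$ it uses $\|g\|_2\le C2^{-js}$ and the monotonicity of $2^{j(1-s)}$. Summing over $j$ gives
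$$N\gamma^2\le C\{N\varepsilon^{2-2/s}m^{-2}+n^{1-2s/D}\}\log^4n .$$

Finally, write $G=G_{a,b}$. By (2), the information form of $\mathcal L$ is $(n/2)\|G'(f_0)g\|_2^2$. So $\mathcal L$ is equivalent to white noise of level $(2/n)^{1/2}$ with drift $G(f_0)+G'(f_0)P_J\delta$. On $[1/M,M]$ we have $|G'|+|G''|\le C\sqrt{b-a}$, and hence
$$n\|G(f)-G(f_0)-G'(f_0)P_J\delta\|_2^2\le CN(\varepsilon^4+m^{-2s}).$$
This bounds $\Delta(\mathcal L,\mathcal G[G])^2$ and completes the proof. $\square$

### 5.4. Pilot estimators and the proof of Theorem 4

We use the standard composition estimate for Sobolev spaces [Runst and Sickel (1996), Chapter 5]. If $s>D/2$ and $\Psi$ is smooth on $[1/M,M]$, then $\sup_{f\in\mathcal F}\|\Psi(f)\|_{H^s}$ is bounded in terms of $D,s,M$ and the supremum norms of $\Psi$ and finitely many of its derivatives.

**Lemma 5.** *Let $s>D/2$ and $1\le N\le Cn$. Suppose that $dY=\Psi(f)dx+N^{-1/2}dW$, where $\Psi'\ge c$ and $\Psi$ and each of its derivatives are bounded by constants on $[1/M,M]$. There is an estimator $\hat f$ with finitely many values, all in $\mathcal F$, such that*
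$$\sup_{f\in\mathcal F}\mathbb P(\|\hat f-f\|_4>\varepsilon_N)\le1/n,\qquad\varepsilon_N=CN^{-s/(2s+D)}\sqrt{\log n}.$$

**Proof.** Put $F=\Psi(f)$. The $j$th frequency block of the observation is $F_{[j]}$ plus a Gaussian trigonometric polynomial with pointwise variance at most $C2^{jD}/N$. By Bernstein's inequality, the supremum of this polynomial is at most twice its maximum over a grid of $C2^{jD}$ points. So with probability at least $1-1/n$ it is bounded, for all $j\le J$, by
$$\lambda_j=C2^{jD/2}\sqrt{(\log n)/N}.$$

Soft-threshold the $j$th block pointwise at level $\lambda_j$, and call the result $\tilde F_j$. On the event above, $|\tilde F_j-F_{[j]}|\le\min(2\lambda_j,|F_{[j]}|)$. Therefore
$$\|\tilde F_j-F_{[j]}\|_4\le C\min\{\lambda_j,(\lambda_j2^{-js})^{1/2}\}.$$
The first bound increases geometrically in $j$ and the second decreases geometrically. Splitting the sum at $2^j=N^{1/(2s+D)}$ gives a total of order $\varepsilon_N$. The remaining blocks contribute
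$$\sum_{j>J}\|F_{[j]}\|_4\le Cm^{D/4-s}\le Cn^{-s/(2s+D)},$$
where the last inequality holds because $s>D/2$.

Let $\hat f$ minimize $\|\Psi(\cdot)-\sum_{j\le J}\tilde F_j\|_4$ over a finite $1/n$-net of $\mathcal F$ in the supremum norm. The claim follows from the triangle inequality and $\Psi'\ge c$. $\square$

Put $\kappa_0=1/\{2D(D+2)\}$ and $N_0=n^{\kappa_0}$. Let $\mathcal P$ be the experiment $dY=f\,dx+N_0^{-1/2}dW$.

**Lemma 6.** *Assume (C1), (C2) and $s>D/2$. If $\mathcal A$ is $\mathcal E_1$ or $\mathcal G[\log]$, then $\Delta(\mathcal A,\mathcal A\otimes\mathcal P)\le Cn^{-\kappa_0/2}$.*

**Proof.** Suppose that $\mathcal A$ admits an estimator with $\mathbb E\|\tilde f-f\|_2^2\le Cn^{-2\kappa_0}$. Keep the data and generate $\tilde f\,dx+N_0^{-1/2}dW$ with fresh noise. The Kullback–Leibler divergence of the resulting law from that of $\mathcal A\otimes\mathcal P$ is $N_0\mathbb E\|\tilde f-f\|_2^2/2\le Cn^{-\kappa_0}$. The other deficiency is zero.

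For $\mathcal G[\log]$, Lemma 5 provides such an estimator. For $\mathcal E_1$, estimate the coefficient of each basis function $\varphi$ of $\mathcal H_j$ by $X^\top T(\varphi)X/n$. The variance is at most $C/n$. By (11), the squared bias is at most $n^{-2}\|H(\varphi)\|_F^2\|H(f)\|_F^2\le C2^j/m$. The total risk is at most $C(2^{j(D+1)}/m+2^{-2js})$. With $2^j\asymp m^{1/(D+2)}$, this is at most $Cn^{-2\kappa_0}$. $\square$

**Proof of Theorem 4.** We use the following localization principle. Suppose that $\Delta(\mathcal A,\mathcal B)\le\eta$ on every set $\mathcal F(f_0,\varepsilon)$. Suppose also that a third experiment $\mathcal C$ has an estimator $\hat f$, with finitely many values in $\mathcal F$, such that $\mathbb P(\|\hat f-f\|_4>\varepsilon)\le1/n$ for all $f$. Then
$$\Delta(\mathcal A\otimes\mathcal C,\mathcal B\otimes\mathcal C)\le\eta+1/n\quad\text{on }\mathcal F.$$
To see this, keep the observation from $\mathcal C$ and apply the local kernel belonging to $f_0=\hat f$.

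*Binning and VST.* The assumption $s>D^2/4$ is equivalent to $(D+2)/(2s+D)<2/D$. We can therefore fix an integer $r$ so large that $\kappa=(1-\kappa_0)/r$ satisfies
$$\kappa<\kappa_0\frac{2s-D}{2s+D}\qquad\text{and}\qquad\kappa<\frac2D-\frac{D+2}{2s+D}. \tag{13}$$
Set $t_0=1$. For $1\le i\le r$ put
$$N_i=n^{\kappa_0+i\kappa},\qquad t_i=1-N_i/n,\qquad G_i=G_{t_i,t_{i-1}}.$$
Then $t_r=0$, $n(t_{i-1}-t_i)\le N_i$ and $n(t_{i-1}^2-t_i^2)\asymp N_i$. By the observation following (2), Lemma 5 applies to a rescaling of $\mathcal G[G_i]$ with $N\asymp N_i$. It also applies to $\mathcal P$ with $N=N_0$.

Start from $\mathcal E_1\otimes\mathcal P$. At stage $i$, take the pilot from $\mathcal G[G_{i-1}]$, or from $\mathcal P$ if $i=1$, and replace $\mathcal E_{t_{i-1}}$ by $\mathcal E_{t_i}\otimes\mathcal G[G_i]$. All other factors are carried along unchanged. Apply Theorem 1 with $\varepsilon\asymp\varepsilon_{N_{i-1}}$ and $N\le n^\kappa N_{i-1}$. Up to a power of $\log n$, the squared local distance is at most a constant times
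$$n^{1-2s/D}+n^\kappa N_{i-1}^{-(2s-D)/(2s+D)}+n^{\kappa-2/D}N_{i-1}^{(D+2)/(2s+D)}.$$
Since $N_0\le N_{i-1}\le n$, this is at most $Cn^{-c}$ by (13). As $\mathcal E_0$ is uninformative, after $r$ stages we have
$$\Delta\Big(\mathcal E_1\otimes\mathcal P,\ \bigotimes_{i=1}^r\mathcal G[G_i]\otimes\mathcal P\Big)\le Cn^{-c}. \tag{14}$$

*Merging.* Let $\mathcal A=\bigotimes_i\mathcal G[2^{-1/2}G_i]$ and $\mathcal B=\mathcal G[2^{-1/2}\log]$. By sufficiency, $\bigotimes_i\mathcal G[G_i]$ is equivalent to $\mathcal A\otimes\mathcal A$, and $\mathcal G[\log]$ is equivalent to $\mathcal B\otimes\mathcal B$.

By (2), $\sum_iG_i'(x)^2=x^{-2}$. Linearize the drifts at $f_0$. On $\mathcal F(f_0,\varepsilon)$, both $\mathcal A$ and $\mathcal B$ are then within $C\sqrt n\,\varepsilon^2$ of the linear Gaussian shift with information form $(n/4)\|\delta/f_0\|_2^2$. Each of them has a pilot with $\varepsilon\asymp\varepsilon_n$, because $N_r=n$, and $\sqrt n\,\varepsilon_n^2\le Cn^{-c}$.

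Two applications of the localization principle now lead from $\mathcal A\otimes\mathcal A$ to $\mathcal A\otimes\mathcal B$ and then to $\mathcal B\otimes\mathcal B$, with total error $Cn^{-c}$. Together with (14) and Lemma 6, this proves the theorem. $\square$

### 5.5. Proofs of Theorems 2 and 3

Part (i) of each theorem follows from Theorem 4 and Lemma 3. In model (4), note that $T(f)\ge I/M$, so the total variation distance between $N(0,\Sigma(f))$ and $N(0,T(f))$ is at most $C\|\Sigma(f)-T(f)\|_F$.

The classes $\mathcal F_s(M)$ decrease as $s$ increases. It is therefore enough to prove part (ii) at the threshold.

**Proof of Theorem 2(ii).** Suppose first that $d\le2$ and $s=d/2$. For a small constant $c_1>0$, the function $f=1+c_1n^{-1/2}\cos(2\pi m\omega_1)$ belongs to $\mathcal F$, and $\Sigma(f)=I=\Sigma(1)$. On the other hand $n\|\log f\|_2^2\to c_1^2/2$. So $f$ and $1$ give the same law for the field, while their white noise laws stay a positive distance apart. Hence $\liminf\Delta>0$.

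Now let $d\ge3$ and $s=d^2/4$. Put
$$\ell=\lfloor m^{2/(d+2)}\rfloor,\qquad K=\ell^d,\qquad\vartheta=d\ell/m.$$
Then $K\ell^{2s}\le n$, $K^2\le n^{4/5}$ and $\sqrt K\vartheta\to d$. Consider the two sets of lags
$$\Lambda_1=\{\ell,\dots,2\ell-1\}^d,\qquad\Lambda_2=\{5\ell,\dots,6\ell-1\}^d .$$
For large $m$, the weights in (6) satisfy $r_h\ge1-2\vartheta$ on $\Lambda_1$ and $r_h\le1-4\vartheta$ on $\Lambda_2$.

Let $\Lambda$ be either set, and let
$$f=1+\delta,\qquad\delta(\omega)=2n^{-1/2}\sum_{h\in\Lambda}\theta_h\cos(2\pi h\cdot\omega),$$
where the $\theta_h$ are independent and uniform on $\{-c_1,c_1\}$. Then $\|\delta\|_{H^s}\le Cc_1$ and $\|\delta\|_\infty\to0$. So $f\in\mathcal F$ if $c_1$ is small. Also $\mathbb E\|\delta\|_4^4\le C(K/n)^2$. With prior probability tending to one, $f$ therefore lies in $\mathcal F(1,\varepsilon)$, where $\varepsilon=(K/n)^{1/2}\log n$. Note that $n\varepsilon^4\le n^{-1/5}\log^4n$.

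Apply Proposition 1 with $f_0=1$, $[a,b]=[0,1]$ and $\langle g,g'\rangle_t=n^{-1}\operatorname{tr}T(g)T(g')$. This choice is admissible, because $r_h\ge2^{-d}$ for $|h|_\infty\le m/2$, and it gives $\gamma=0$. Here $P_J\delta=\delta$, and the information form is $\frac12\|T(\delta)\|_F^2=\sum_hr_h\theta_h^2$. So for losses with values in $[0,1]$, the Bayes risks of the field differ by $o(1)$ from those of the independent observations
$$N(\theta_h,1/r_h),\qquad h\in\Lambda. \tag{15}$$
Similarly $n\|\log f-\delta\|_2^2\to0$ uniformly on $\mathcal F(1,\varepsilon)$. Hence model (1), with $n$ replaced by $n_*=(1-3\vartheta)n$, has asymptotically the Bayes risks of the independent observations
$$N\big(\theta_h,1/(1-3\vartheta)\big),\qquad h\in\Lambda. \tag{16}$$

Let $p=\Phi(-c_1\sqrt{1-3\vartheta})$, where $\Phi$ is the standard normal distribution function. The decision problem is to guess the signs of the $\theta_h$. The loss is one if more than $Kp$ guesses are wrong, and zero otherwise. In (15) and (16) the posterior is a product measure, so it is optimal to report the signs of the observations.

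In (16) the number of errors is binomial with parameters $(K,p)$, and the Bayes risk tends to $1/2$. In (15) the errors are independent. Their probabilities are at most $p-c\vartheta$ if $\Lambda=\Lambda_1$, and at least $p+c\vartheta$ if $\Lambda=\Lambda_2$. Since $\sqrt K\vartheta\to d$, the central limit theorem gives a constant $c_2>0$ such that the Bayes risk of the field is eventually below $1/2-c_2$ for $\Lambda_1$ and above $1/2+c_2$ for $\Lambda_2$.

Finally, consider model (1) with $n$ replaced by any $n'>0$. If $n'\ge n_*$, which includes the case $n'=n$, its Bayes risk for $\Lambda_2$ is at most $1/2+o(1)$. If $n'\le n_*$, its Bayes risk for $\Lambda_1$ is at least $1/2-o(1)$. In either case its distance from $\mathcal S_n$ is at least $c_2-o(1)$. $\square$

**Proof of Theorem 3(ii).** Let $s=1$. With $\nu=\lceil\sqrt n\rceil$ and $F_\nu$ as in the proof of Lemma 3, put
$$\varphi(u,\omega)=\nu^{-2}\{F_\nu(u-\tfrac14)+F_\nu(u+\tfrac14)\}F_\nu(\omega).$$
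Then $0\le\varphi\le2$, $\|\varphi\|_2\le2/\nu$ and $\|\varphi\|_{H^1}\le C$. By (7), $\|\Sigma(\varphi)\|_F\le C$.

If $k$ and $l$ are within $\nu/4$ of $n/2$, then $|k-l|\le\nu/2$ and $|u_{kl}-1/4|\le1/(2\nu)$. Since $F_\nu(x)\ge4\nu/\pi^2$ for $|x|\le1/(2\nu)$, these entries of $\Sigma(\varphi)$ are at least $c/\nu$. Hence $\|\Sigma(\varphi)\|_{\rm op}\ge c$.

For a small constant $c_1>0$, the function $f=1+c_1\varphi$ belongs to $\mathcal F$ and satisfies $\Sigma(f)\ge I/2$. Let $\lambda_k$ be the eigenvalues of $c_1\Sigma(\varphi)$. Under the parameter $1$, the log likelihood ratio of $f$ to $1$ in $\mathcal T_n$ has the law of
$$Q_n=\frac12\sum_k\Big\{\frac{\lambda_k}{1+\lambda_k}\zeta_k^2-\log(1+\lambda_k)\Big\},$$
where the $\zeta_k$ are independent standard normal variables. Every moment of $Q_n$ is bounded, because $\sum_k\lambda_k^2\le C$. Its fourth cumulant is $3\sum_k\{\lambda_k/(1+\lambda_k)\}^4\ge c$. Thus no weak limit point of $Q_n$ is normal or degenerate. In (1) the corresponding log likelihood ratio $Q_n'$ is exactly $N(-v_n/2,v_n)$, with $v_n=(n/2)\|\log f\|_2^2\le C$.

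For each $x>0$, the quantity $\mathbb E(x-e^{Q_n})_+$ is the supremum of $x\mathbb E_1\psi-\mathbb E_f\psi$ over tests $\psi$. It therefore differs from $\mathbb E(x-e^{Q_n'})_+$ by at most $(1+x)\Delta(\mathcal T_n,\mathcal G[\log])$. Suppose that this distance tended to zero along a subsequence. Pass to a further subsequence on which $Q_n$ and $Q_n'$ both converge in law. The function $x\mapsto\mathbb E(x-e^Q)_+$ determines the law of $Q$, so the two limits would coincide. This is a contradiction. $\square$
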